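\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Eg}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Park}{\operatorname{Park}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\tr}{\operatorname{tr}}

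\begin{document}

\title[Bijections for rational noncrossing parking objects]
{Bijections for rational noncrossing parking objects in classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a bijection from the rational noncrossing parking objects of Galashin, Lam, Trinh and Williams to rational parking functions, for all classical Weyl groups and all parameters coprime to the Coxeter number. This solves a problem of these authors in types $A$, $B$, $C$ and $D$. The method is to turn a computation in the affine Hecke algebra of $GL_n$ into a bumping procedure on juggling patterns. A variant of the procedure matches maximal Deograms with rational nonnesting objects in the same types. We also prove their conjecture on the nonexistence of twisted Deograms, and their observation that twisted maximal Deograms are counted by positroid Catalan numbers.
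\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we construct explicit bijections between the noncrossing and the nonnesting sides of rational Catalan combinatorics for the classical Weyl groups. Let $W$ be an irreducible Weyl group of rank $r$, with root lattice $Q$ and Coxeter number $h$, and let $p$ be a positive integer coprime to $h$. The nonnesting side goes back to Haiman \cite{Haiman}. Its parking objects are the $p^r$ elements of $Q/pQ$, and its Catalan objects are the $W$-orbits on $Q/pQ$. In type $A$ these are the rational parking functions and the rational Dyck paths, see Armstrong, Loehr and Warrington \cite{ALW}. A noncrossing side defined for all $W$ and $p$ was found by Galashin, Lam, Trinh and Williams \cite{GLTW}. It consists of distinguished subwords, in the sense of Deodhar \cite{Deodhar}, of the $p$-th power of a Coxeter word.

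The enumeration in \cite{GLTW} relies on characters of Hecke algebras, and gives no correspondence between the two sides. Item (4) in the list of problems in \cite[\S2]{GLTW} asks for a bijection between noncrossing parking objects and rational parking functions, first for symmetric groups and then for other Coxeter groups. The analogous question for Catalan objects in type $A$ was posed earlier by Galashin and Lam \cite[Problem 9.6]{GL1}. They later gave a recursive proof of the type $A$ Catalan count \cite{GL2}, and Martinez \cite{Martinez} recently reduced their question to two further bijective problems. For $p=h+1$ the Catalan objects correspond to the usual noncrossing and nonnesting partitions, between which bijections are known, see for example \cite{AST,FG}.

To state our results, we recall the noncrossing objects. Let $\bw=r_1\cdots r_m$ be a word in the simple reflections. A \emph{walk} of type $\bw$ is a sequence $(v_0,\ldots,v_m)$ in $W$ such that, for each $j$,
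\begin{equation}\label{eq:walk}
v_j=v_{j-1}r_j,\qquad\text{or}\qquad v_j=v_{j-1}\ \text{ and }\ v_{j-1}r_j>v_{j-1}.
\end{equation}
In the first case the letter $r_j$ is \emph{taken}, and in the second it is \emph{skipped}. The walk is \emph{closed} if $v_m=v_0$, and $v_0$ is then its \emph{base}. Let $\bc$ be a Coxeter word. Closed walks of type $\bc^p$ with base $v$ are the $(\bc^p,v)$-Deograms of \cite{GLTW}. Each of them has at least $r$ skips. Write $\cM^{(v)}(\bc^p)$ for the set of those with exactly $r$ skips, and put
\[
\cP(\bc^p)=\bigsqcup_{v\in W}\cM^{(v)}(\bc^p),\qquad \cM(\bc^p)=\cM^{(e)}(\bc^p).
\]
These are the \emph{rational noncrossing parking objects} and the \emph{maximal Deograms}, respectively.

On the nonnesting side we use the standard representatives $\Park_p(W)$ for $Q/pQ$, and $\Park_p^+(W)$ for the set of orbits. For $W=S_n$, the set $\Park_p(W)$ consists of the rational parking functions. These are the vectors $y\in\Z_{\geq0}^n$ whose $i$-th smallest entry is at most $(i-1)p/n$ for every $i$. In types $B$, $C$ and $D$ the integer $p$ is odd, and
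\[
\Park_p(W)=\big\{y\in\Z^r\colon |y_i|\leq (p-1)/2\text{ for all }i\big\}.
\]
The subset $\Park^+_p(W)$ consists of the \emph{dominant} vectors, that is, those satisfying
\[
y_1\leq\cdots\leq y_n\ \ (A),\qquad 0\leq y_1\leq\cdots\leq y_r\ \ (B,C),\qquad |y_1|\leq y_2\leq\cdots\leq y_r\ \ (D).
\]

\begin{Thm}\label{ThmA}
Let $W$ be a Weyl group of type $A$, $B$, $C$ or $D$, let $\bc$ be a Coxeter word, and let $p$ be coprime to $h$. The procedure of Sections \ref{sec:sweep} and \ref{sec:proofs} is a bijection
\[
\cP(\bc^p)\longrightarrow\Park_p(W).
\]
This map and its inverse can be computed in time polynomial in $r+p$.
\end{Thm}

For example, let $W=S_3$, $\bc=s_1s_2$ and $p=2$. Record a closed walk by its base and its letters, with $e$ in place of a skipped letter. The bijection is
\begin{equation}\label{eq:example}
\begin{aligned}
(123;\,s_1,e,s_1,e)&\longmapsto(0,0,0),&\qquad (213;\,s_1,e,s_1,e)&\longmapsto(1,0,0),\\
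(123;\,e,s_2,e,s_2)&\longmapsto(0,1,0),&\qquad (132;\,e,s_2,e,s_2)&\longmapsto(0,0,1).
\end{aligned}
\end{equation}
The computation is carried out in Example \ref{eg:32}.

The idea behind Theorem \ref{ThmA} is that the Hecke algebra of a classical Weyl group receives a homomorphism from the affine Hecke algebra of $GL_n$. The commutation of Bernstein generators lets us create a square $s_1s_1$ in a suitable word, once for each relevant lattice point above the diagonal of a $p\times n$ rectangle. Whether the walk skips a letter of this square decides whether the point is a valley of a Dyck path.

Several ingredients come from earlier work. The recursion obtained by removing a double crossing is that of Galashin and Lam \cite{GL2}, and is an instance of the reduction method of Geck and Pfeiffer \cite{GP}. Bijective local moves on Deograms and a decoupling bijection in type $A$ appear in the work of Martinez \cite{Martinez}. We visit the lattice points in the order used by Mellit \cite{Mellit}. We encode words by the juggling cards of Ehrenborg and Readdy \cite{ER}, and our bumping resembles that of Little \cite{Little}.

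Changing one of the local rules gives the Catalan version.

\begin{Thm}\label{ThmB}
Under the assumptions of Theorem \ref{ThmA}, the same procedure, with a rotation rule that preserves the base, is a bijection
\[
\cM(\bc^p)\longrightarrow\Park^+_p(W).
\]
This map and its inverse can also be computed in polynomial time.
\end{Thm}

Neither proof uses the cardinalities found in \cite{GLTW}, or the involution principle. We do not treat the exceptional or the noncrystallographic groups, and that part of the problem is not settled here.

Our last result concerns the individual sets $\cM^{(v)}(\bc^p)$ in type $A$. Let $N=n+p$. Extend $v\in S_n$ to a permutation $\tilde v$ of $\Z$ that fixes $n+1,\ldots,N$ and commutes with translation by $N$. Define an affine permutation $f_v$ by
\[
f_v(\tilde v(i))=\tilde v(i+p),\qquad i\in\Z.
\]
It is \emph{bounded} if $j\leq f_v(j)\leq j+N$ for all $j$. In this case it has a positroid Catalan number $C_{f_v}$ \cite{GL2}, whose definition is recalled in Section \ref{sec:positroid}. Part (i) below was conjectured, and part (ii) was observed without proof, in \cite[Remark 2.12]{GLTW}.

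\begin{Thm}\label{ThmC}
Let $W=S_n$, $\bc=s_1\cdots s_{n-1}$, $\gcd(n,p)=1$ and $v\in S_n$.
\begin{enumerate}[\rm(i)]
\item If $f_v$ is not bounded, then there is no closed walk of type $\bc^p$ with base $v$.
\item If $p>n$, then $f_v$ is bounded and $|\cM^{(v)}(\bc^p)|=C_{f_v}$.
\end{enumerate}
\end{Thm}

Here is the plan of the paper. Section \ref{sec:walks} sets up three local moves on walks and fixes notation for the classical groups. In Section \ref{sec:bump} we attach words to juggling patterns, and establish the bumping and splitting bijections. These are iterated in Section \ref{sec:sweep}. Theorems \ref{ThmA} and \ref{ThmB} are proved in Section \ref{sec:proofs}, and Theorem \ref{ThmC} in Section \ref{sec:positroid}.

\section{Walks and Hecke algebras}\label{sec:walks}

In the first two subsections, $W$ is any finite Coxeter group acting as a reflection group on a real vector space $V$. Its longest element is $w_0$. We refer to \cite{BB} for standard facts.

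\subsection{Tight walks}

For a word $\bw=r_1\cdots r_m$ with product $w$, let $d(\bw)$ be the codimension of the fixed space $V^w$.

\begin{Lemma}\label{lem:tight}
A closed walk of type $\bw$ has at least $d(\bw)$ skips. If it has exactly $d(\bw)$ skips and skips $r_j$, then $r_j$ fixes $r_{j-1}\cdots r_1\xi$ for every $\xi\in V^w$.
\end{Lemma}

\begin{proof}
Let $t_j=r_1\cdots r_j\cdots r_1$. If the skips occur at $j_1<\cdots<j_k$, then $v_0^{-1}v_m=t_{j_1}\cdots t_{j_k}w$. For a closed walk we get $w=t_{j_k}\cdots t_{j_1}$. So $V^w$ contains the intersection of the $k$ reflecting hyperplanes, and equals this intersection if $k=d(\bw)$.
\end{proof}

A closed walk with exactly $d(\bw)$ skips is called \emph{tight}. Let $\cP(\bw)$ be the set of tight walks of type $\bw$, and let $\cM(\bw)$ be the subset of those with base $e$. If $p$ is coprime to $h$, then $d(\bc^p)=d(\bc)=r$, so this agrees with the notation of the introduction. Throughout, the letter $\cX$ stands for either $\cP$ or $\cM$.

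\subsection{Local moves}

Let $\mathcal H$ be the Hecke algebra of $W$ over $\Z[z]$, normalized by $T_s^2=zT_s+1$. Put $[v]=T_{w_0v}$. Then
\[
[v]\,T_s=\begin{cases}[vs]+z[v],& vs>v,\\ [vs],& vs<v,\end{cases}
\qquad
T_{w_0sw_0}\,[v]=\begin{cases}[sv]+z[v],& sv>v,\\ [sv],& sv<v.\end{cases}
\]
Write $T_\bw=T_{r_1}\cdots T_{r_m}$. By \eqref{eq:walk}, the coefficient of $z^k[u']$ in $[u]\,T_\bw$ counts the walks of type $\bw$ from $u$ to $u'$ with $k$ skips.

\begin{Prop}\label{prop:moves}
There are explicit bijections as follows.
\begin{enumerate}[\rm(i)]
\item {\rm(Braid move)} $\cX(\bw)\to\cX(\bw')$, if $\bw$ and $\bw'$ differ by one braid relation.
\item {\rm(Rotation)} $\cX(s\bw)\to\cX(\bw s)$, for a simple reflection $s$.
\item {\rm(Square)} $\cX(\ba ss\bb)\to\cX(\ba\bb)\sqcup\cX(\ba s\bb)$ if $d(\ba s\bb)=d(\ba\bb)-1$, and $\cX(\ba ss\bb)\to\cX(\ba\bb)$ otherwise.
\end{enumerate}
\end{Prop}

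\begin{proof}
(i) Keep the walk outside the factor being replaced. The $T_s$ satisfy the braid relations. Hence the two sides of the relation admit equally many walks with given endpoints and a given number of skips. Match these walks in the lexicographic order of their sets of skipped positions.

(ii) The products of the two words are conjugate, so $d(s\bw)=d(\bw s)$. For $\cX=\cP$, move the first step of the closed walk to the end.

For $\cX=\cM$, define a \emph{left step} from $u$ to be either the passage to $su$, or a skip at $u$, the latter being allowed when $su>u$. Consider a left step followed by an ordinary step of type $r_j$. Left and right multiplications in $\mathcal H$ commute. So, for given endpoints and a given number of skips, such pairs of steps are as numerous as the pairs in the opposite order. Match them lexicographically as well.

A step of type $s$ that starts or ends at $e$ is the same thing as a left step that starts or ends at $e$. Thus we may view the first step of our walk as a left step, move it past all the other steps by the matching above, and view it at the end as an ordinary step of type $s$. This is invertible, and it preserves the base $e$ and the number of skips.

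(iii) We list the walks of type $ss$ from $u$. One may always take both letters, returning to $u$. If $us>u$, one may also skip the first letter, and then either take or skip the second. If $us<u$, one may also take the first letter and skip the second. Hence deleting one skip identifies the walks of type $ss$ that have a skip with all walks of type $s$.

It follows that closed walks of type $\ba ss\bb$ with $k$ skips correspond to closed walks of type $\ba\bb$ with $k$ skips, together with closed walks of type $\ba s\bb$ with $k-1$ skips. The base is preserved. Now let $k=d(\ba\bb)$. The two products differ by a reflection, so $d(\ba s\bb)\geq k-1$, and Lemma \ref{lem:tight} finishes the proof.
\end{proof}

We write $\bw\equiv\bw'$ if the two words are related by braid moves, commutations included. We write $\bw\sim\bw'$ if rotations are also allowed. Each such relation below comes with a sequence of moves, and therefore with a bijection $\cX(\bw)\to\cX(\bw')$.

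\subsection{The classical groups}

For $n\geq1$, let $W^A_n$, $W^B_n$ and $W^D_n$ be the Weyl groups of types $A_{n-1}$, $B_n$ and $D_{n+1}$. Type $C$ has the same Weyl group as type $B$, and needs no separate treatment.

We use one-line notation. An element of $W_n^A$ is a permutation $v(1)\cdots v(n)$ of $1,\ldots,n$. In $W_n^B$ the entries carry signs. An element of $W_n^D$ is a signed permutation $v(0)v(1)\cdots v(n)$ of $1,\ldots,n+1$ with an even number of negative entries. The \emph{size} of the group is the number of entries, and $V$ is the coordinate space of that dimension. Simple reflections act on the right as follows \cite[Chapter 8]{BB}.
\begin{itemize}
\item For $1\leq i<n$, and also for $i=0$ in type $D$, the reflection $s_i$ exchanges $v(i)$ and $v(i+1)$. We have $vs_i>v$ if and only if $v(i)<v(i+1)$.
\item In type $B$, $s_0$ negates $v(1)$. We have $vs_0>v$ if and only if $v(1)>0$.
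\item In type $D$, $s_0'$ replaces $v(0),v(1)$ by $-v(1),-v(0)$. We have $vs_0'>v$ if and only if $v(0)+v(1)>0$.
\end{itemize}

Define the \emph{head} $\bx$ to be the empty word in type $A$, the word $s_0$ in type $B$, and the word $s_0s_0'$ in type $D$. In all three types,
\begin{equation}\label{eq:head}
s_1\bx s_1\,\bx\equiv\bx\, s_1\bx s_1,\qquad s_i\,\bx\equiv\bx\, s_i\quad(i\geq2).
\end{equation}
In type $D$, the two sides of the first relation are reduced words for the longest element of $\langle s_0,s_1,s_0'\rangle\cong S_4$. We fix once and for all a sequence of braid moves between them.

\begin{Rmk}
The relations \eqref{eq:head} say that $X_1\mapsto T_\bx$, $T_i\mapsto T_{s_i}$ defines a homomorphism from the affine Hecke algebra of $GL_n$ to $\mathcal H$. The first relation is the commutation of the Bernstein generators $X_1$ and $X_2=T_1X_1T_1$.
\end{Rmk}

For $a\geq1$ and $1\leq m\leq n$, the \emph{card} of weight $a$ and height $m$ is the word
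\[
C(a,m)=\bx^a s_1s_2\cdots s_{m-1}.
\]
Up to signs, it moves the entry in position $1$ to position $m$. Any two Coxeter words are related by rotations and commutations, and so are their $p$-th powers. By Proposition \ref{prop:moves}, we may therefore assume from now on that $\bc=C(1,n)$. The Coxeter number is $n$ in type $A$, and $2n$ in types $B$ and $D$.

\section{Juggling patterns and bumping}\label{sec:bump}

In this section we introduce a family of words that contains $\bc^p$ and is stable under the operations we need.

\subsection{Main results}

\begin{Def}
A \emph{pattern} of period $N$ is a pair $(f,a)$. Here $f\colon\Z\to\Z$ is a bijection with $f(j+N)=f(j)+N$ and $f(j)>j$, and $a=(a_j)_{j\in\Z}$ is an $N$-periodic sequence of positive integers. We call the integers \emph{beats}, the pairs $j\to f(j)$ \emph{arcs}, and $a_j$ the \emph{weight} of the beat $j$.
\end{Def}

The \emph{queue before $j$} is the list of arcs $i\to f(i)$ with $i<j\leq f(i)$, ordered by their right endpoints. Its first arc ends at $j$. To get the next queue, we remove this arc and insert $j\to f(j)$ at some position $m_j(f)$. In particular, all queues have the same length $n$. The integers in the interval $(j,f(j)]$ are the endpoints of the first $m_j(f)$ arcs of the new queue, and of some arcs starting after $j$. Hence
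\begin{equation}\label{eq:height}
m_j(f)=f(j)-j-\#\{l>j\colon f(l)<f(j)\}.
\end{equation}
In each of the three types, the \emph{word of the pattern} is
\[
\bw(f,a)=C(a_1,m_1(f))\cdots C(a_N,m_N(f)).
\]
We abbreviate $\cX(\bw(f,a))$ to $\cX(f,a)$. If $f(j)=j+n$, $N=p$ and all weights are $1$, then $\bw(f,a)=\bc^p$.

An \emph{orbit} is a cycle of the permutation induced by $f$ on $\Z/N\Z$. It is \emph{even} or \emph{odd} according to the sum of its weights. Its beats, renumbered in increasing order, form a pattern of their own. We read the word of this pattern over those beats that lie in $\{1,\ldots,N\}$. In type $D$ we only consider patterns for which $a_1+\cdots+a_N$ is odd.

\begin{Th}[Bumping]\label{th:bump}
Let $(f,a)$ be a pattern of period $N\geq2$ with a single orbit. Suppose that
\begin{equation}\label{eq:bumpcond}
a_j=1,\qquad j+1<f(j)<f(j+1),\qquad f^{-1}(j)<f^{-1}(j+1).
\end{equation}
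Let $\tau$ exchange $j+kN$ and $j+1+kN$ for all $k\in\Z$, and let $a\tau=(a_{\tau(i)})_{i\in\Z}$. Then $\tau f$ has two orbits, and there is an explicit bijection
\[
\cX(f,a)\longrightarrow\cX(\tau f\tau,a\tau)\sqcup\cX(\tau f,a\tau).
\]
The second set is to be omitted if the type is $B$ and both orbits of $(\tau f,a\tau)$ are odd.
\end{Th}

\begin{Th}[Splitting]\label{th:split}
Let $(f,a)$ have two orbits $O$ and $O'$. In types $B$ and $D$, assume that $O'$ is even. Let $\bw_O$ be the word of $O$ in the given type. Let $\bw_{O'}$ be the word of $O'$, taken in type $A$ if the given type is $A$, and in type $B$ otherwise. Then there are explicit bijections
\[
\cP(f,a)\longrightarrow\mathcal I\times\cP(\bw_O)\times\cP(\bw_{O'}),\qquad
\cM(f,a)\longrightarrow\cM(\bw_O)\times\cM(\bw_{O'}).
\]
Here $\mathcal I$ is the set of $n'$-element subsets of $\{1,\ldots,\dim V\}$, and $n'$ is the length of the queues of $O'$.
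\end{Th}

\subsection{Lemmas on patterns}

\begin{Lemma}\label{lem:cycles}
Let $w$ be the product of $\bw(f,a)$. The positions that an orbit occupies in the queue before $1$ form a single cycle of $w$. In types $B$ and $D$, this cycle is positive if and only if the orbit is even. Thus $\dim V^w$ is the number of orbits in type $A$, and the number of even orbits in types $B$ and $D$.
\end{Lemma}

\begin{proof}
A trajectory $\{f^k(j)\colon k\in\Z\}$ contributes exactly one arc to each queue. The card at a beat moves the positions as the queue moves the trajectories. So $w$ records how translation by $N$ permutes the trajectories, and translation is transitive on those lying over one orbit.

In types $B$ and $D$, each copy of $\bx$ negates the entry in position $1$, which gives the sign of the cycle. In type $D$ it also negates the entry in position $0$. Since the total weight is odd, position $0$ is a negative cycle. Finally, the fixed space of a signed permutation has one basis vector for each positive cycle.
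\end{proof}

The next lemma compares heights. Here $N\geq2$ and $\tau$ is as in Theorem \ref{th:bump}.

\begin{Lemma}\label{lem:heights}
Let $f$ and $g$ be the bijections of two patterns of period $N$.
\begin{enumerate}[\rm(i)]
\item Suppose that $f^{-1}(j)<i<j$, where $i=f^{-1}(j+1)$. Then $\tau f(k)>k$ for all $k$. The heights of $\tau f$ and $f$ agree, except that $m_i(\tau f)=m_i(f)-1$.
\item Suppose that $j+1<g(j)<g(j+1)$, and put $m=m_j(g)$, $m'=m_{j+1}(g)$. Then $2\leq m\leq m'$, and $g\tau(k)>k$ for all $k$. The heights of $g\tau$ and $g$ agree, except that $m_j(g\tau)=m'$ and $m_{j+1}(g\tau)=m-1$.
\end{enumerate}
Indices of heights are read modulo $N$.
\end{Lemma}

\begin{proof}
(i) Up to translation by $N$, three things change. The value at $f^{-1}(j)$ increases by one, the value at $i$ drops to $j>i$, and the inversion $(f^{-1}(j),i)$ is created. Now use \eqref{eq:height}.

(ii) The arc from $j$ is inserted behind the arc ending at $j+1$, so $m\geq2$. The arc from $j+1$ is inserted behind the arc from $j$, so $m'\geq m$. Let $c_k$ be the cardinality in \eqref{eq:height} for $g$ and the beat $k$. For $g\tau$, the pair $(c_j,c_{j+1})$ is replaced by $(c_{j+1}+1,c_j)$, and the other cardinalities are unchanged. The claim follows from \eqref{eq:height}.
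\end{proof}

Two arcs with consecutive right endpoints are adjacent in every queue that contains both. The letter that exchanges them can be slid through the word.

\begin{Lemma}\label{lem:slide}
Let $(g,a)$ be a pattern, let $k<j$, and let $C=C(a_k,m_k(g))$. Suppose that the arcs ending at $j$ and $j+1$ occupy positions $l,l+1$ in the queue before $k$, and positions $l',l'+1$ in the next queue. Then $s_l\,C\equiv C\,s_{l'}$.
\end{Lemma}

\begin{proof}
The first arc ends at $k$, so $l\geq2$ and $s_l$ commutes with $\bx$. Let $m=m_k(g)$. If the new arc is inserted ahead of the two arcs, then $m\leq l-1$ and $l'=l$, and $s_l$ commutes with every letter of $C$. Otherwise $m\geq l+1$ and $l'=l-1$, and we use
\begin{equation}\label{eq:shift}
s_l\,(s_1\cdots s_{m-1})\equiv(s_1\cdots s_{m-1})\,s_{l-1},\qquad 2\leq l\leq m-1.\qedhere
\end{equation}
\end{proof}

We also record two identities for a pair of cards. Let $2\leq m\leq m'$ and $\bu=(s_2\cdots s_{m'-1})(s_1\cdots s_{m-2})$. By \eqref{eq:head} and \eqref{eq:shift},
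\begin{equation}\label{eq:twocards}
\begin{aligned}
C(b,m)\,C(b',m')&\equiv\bx^bs_1\bx^{b'}s_1\bu,\\
C(b,m')\,C(b',m-1)&\equiv\bx^bs_1\bx^{b'}\bu.
\end{aligned}
\end{equation}

\subsection{Proofs of Theorems \ref{th:bump} and \ref{th:split}}

\begin{proof}[Proof of Theorem \ref{th:bump}]
Let $g=\tau f$ and $i=f^{-1}(j+1)$. Since $f(j)\neq j+1$, we have $i<j$. By Lemma \ref{lem:heights}(i), the word $\bw(f,a)$ is $\bw(g,a)$ with one extra letter $s_l$ after the card at $i$, where $l=m_i(g)$. At that point, positions $l$ and $l+1$ of the queue of $g$ hold the arcs ending at $j$ and $j+1$.

Use Lemma \ref{lem:slide} to slide the extra letter through the cards at $i+1,\ldots,j-1$. Whenever it reaches the end of the word before its journey is over, rotate it to the front. It may go around the word several times, but the cards of $g$ are not altered on the way. It arrives as $s_1$ in front of the card at $j$. After a rotation we may assume that the cards at $j$ and $j+1$ are adjacent.

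We check that Lemma \ref{lem:heights}(ii) applies to $g$. First, $g(j)\neq j+1$ because $f(j)\neq j$. Second, if $g(j)>g(j+1)$, then $(j,j+1)$ is one of the inversions created by $\tau$. This forces $f(j)\equiv j\pmod N$, which is impossible for a single orbit with $N\geq2$.

Let $m,m'$ be as in that lemma, and let $b=a_{j+1}$. By \eqref{eq:twocards} and $b$ applications of the first relation in \eqref{eq:head},
\begin{equation}\label{eq:square}
s_1\,C(1,m)\,C(b,m')\equiv (s_1\bx s_1)\,\bx^bs_1\bu\equiv\bx^bs_1\bx\,(s_1s_1)\,\bu.
\end{equation}
Apply Proposition \ref{prop:moves}(iii) to the square on the right, and use \eqref{eq:twocards} again. Deleting both letters gives $C(b,m')\,C(1,m-1)$, and the whole word becomes $\bw(g\tau,a\tau)$. Deleting one letter gives $C(b,m)\,C(1,m')$, and the whole word becomes $\bw(g,a\tau)$.

Modulo $N$, the map $g$ is the product of a transposition and an $N$-cycle, so it has two orbits. By Lemma \ref{lem:cycles}, we have $d(\bw(g,a\tau))=d(\bw(f,a))-1$, except when an even orbit in type $B$ splits into two odd ones.
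\end{proof}

\begin{proof}[Proof of Theorem \ref{th:split}]
At each point of the word, color the positions $1,\ldots,n$ by the orbits of the corresponding arcs. Within a card, the position that is being moved has the color of the current beat. In type $D$, position $0$ has color $O$. Call a letter $s_i$ with $i\geq1$ \emph{mixed} if it exchanges positions of different colors.

By Lemma \ref{lem:cycles}, the fixed space of the product of the word contains a vector whose support is the set of positions of color $O'$. This property persists as the vector is transported along the word. So, by Lemma \ref{lem:tight}, a tight walk takes every mixed letter. For the same reason it takes every letter of each copy of $\bx$ at a beat of $O'$. The latter also holds for the walks in $\cP(\bw_{O'})$.

Consequently, between two cards, the set $I$ of absolute values of the entries of color $O'$ is always the same. Delete the mixed letters, and separate the entries and the remaining letters by color. The letters of the two colors spell $\bw_O$ and $\bw_{O'}$. Relabel the absolute values in each color by $1,2,\ldots$, preserving their order and keeping the signs. This does not affect the conditions under which a letter may be skipped. In types $A$ and $B$ we thus obtain two closed walks.

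In type $D$ one sign must be adjusted. Let $\nu$ be the current number of negative entries of color $O'$. In the walk of color $O$, multiply the entry in position $0$ by $(-1)^\nu$, so that the number of negative entries is even. A copy of $\bx$ at a beat of $O'$ negates position $0$ and one entry of color $O'$. It therefore leaves the adjusted entry unchanged, and acts on color $O'$ as the letter $s_0$ of type $B$. At a beat of $O$ with $\nu$ odd, the adjustment interchanges $s_0$ and $s_0'$, and we restore their order in each copy of $\bx$ by a commutation.

By Lemma \ref{lem:cycles}, $d(\bw(f,a))=d(\bw_O)+d(\bw_{O'})$. Hence both walks are tight, by Lemma \ref{lem:tight}. Conversely, given $I$ and two tight walks, we undo the relabeling and the adjustment, and interleave the two walks while taking all mixed letters. This is the inverse map.

Finally, the base is $e$ if and only if both smaller bases are $e$ and $I$ is the set of entries of $e$ in the initial positions of color $O'$. This gives the bijection for $\cM$.
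\end{proof}

\section{Sweeping the rectangle}\label{sec:sweep}

Fix $W\in\{W^A_n,W^B_n,W^D_n\}$ and $p$ coprime to its Coxeter number. We now break a tight walk of type $\bc^p$ into tight walks on single cards.

\subsection{Main result}

Consider the lattice points $(i,b)$ with $0\leq i\leq p$ and $0\leq b\leq n$. The \emph{level} of such a point is
\[
\lev(i,b)=pb-ni.
\]
Since $\gcd(n,p)=1$, the points with $0<i<p$ have distinct nonzero levels. We write $(i,b)\prec(i',b')$ if $i<i'$ and $b<b'$.

For positive integers $a$ and $m$, put
\[
W(a,m)=\begin{cases}
W^A_m,&\text{if $W$ has type $A$},\\
W^D_m,&\text{if $W$ has type $D$ and $a$ is odd},\\
W^B_m,&\text{otherwise}.
\end{cases}
\]
In particular, $W(p,n)=W$. A \emph{chain} from $\alpha$ to $\beta$ is a sequence $\alpha=\gamma_0\prec\gamma_1\prec\cdots\prec\gamma_s=\beta$. Its \emph{steps} are $(a_j,m_j)=\gamma_j-\gamma_{j-1}$. If $W$ has type $B$ or $D$, we require that at most one $a_j$ be odd.

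\begin{Def}
For $\alpha\prec\beta$ and $t\geq0$, an element of $\cL_\cX(\alpha,\beta,t)$ consists of the following data.
\begin{enumerate}[\rm(i)]
\item A chain from $\alpha$ to $\beta$ with $\lev(\gamma_j)>t$ for $0<j<s$.
\item For each $1\leq j\leq s$, a walk $\omega_j\in\cX(C(a_j,m_j))$ in the group $W(a_j,m_j)$.
\item If $\cX=\cP$, an ordered set partition $(I_1,\ldots,I_s)$ of $\{1,\ldots,M\}$. Here $M$ is the size of $W(\beta-\alpha)$, and $|I_j|$ is the size of $W(a_j,m_j)$.
\end{enumerate}
\end{Def}

\begin{Th}\label{th:sweep}
There is an explicit bijection $\cX(\bc^p)\to\cL_\cX\big((0,0),(p,n),0\big)$.
\end{Th}

\subsection{The intermediate patterns}

Let $\alpha=(i_0,b_0)\prec\beta=(i_1,b_1)$, and let $t\geq0$ be an integer with $t\geq\lev(\alpha)$ and $t\geq\lev(\beta)$. Set
\[
H_i=\frac{ni+t+\frac12}{p}.
\]
This is the height of the line of level $t+\frac12$ over $i$. Our assumptions give
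\begin{equation}\label{eq:ends}
H_{i_0}>b_0,\qquad H_{i_1}>b_1.
\end{equation}
Call $i$ \emph{active} if $i_0<i<i_1$ and $H_i<b_1$. The active indices are $i_0+1,\ldots,k$, where $k=i_0$ if there are none.

We define a pattern $F(\alpha,\beta,t)$ whose beats are real numbers. The integers are the \emph{marked} beats, and have weight $i_1-k$. The elements of $H_i+\Z$, for $i$ active, are the \emph{unmarked} beats, and have weight $1$. These classes modulo $\Z$ are distinct. The arcs are
\begin{equation}\label{eq:arcs}
b_0\to H_{i_0+1}\to\cdots\to H_k\to b_1
\end{equation}
and their integer translates. Numbering the beats increasingly, so that those in $(0,1]$ become $1,\ldots,N$, we obtain a pattern in the sense of Section \ref{sec:bump}.

This pattern has a single orbit, total weight $i_1-i_0$, and queues of length $b_1-b_0$. We take its word in the group $W(\beta-\alpha)$, and write $\cX(\alpha,\beta,t)$ for the corresponding set of walks.

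For $F((0,0),(p,n),0)$, all indices $0<i<p$ are active. The beat $H_i$ receives the number $ni$, and the integer $b$ receives the number $pb$. So this pattern is $j\mapsto j+n$ with period $p$ and weights $1$, and its word is $\bc^p$.

\begin{Lemma}\label{lem:step}
Let $\alpha,\beta,t$ be as above.
\begin{enumerate}[\rm(i)]
\item If no point $\gamma$ with $\alpha\prec\gamma\prec\beta$ has level $t+1$, then $F(\alpha,\beta,t)$ and $F(\alpha,\beta,t+1)$ have the same word.
\item If $\gamma$ is such a point, then $(f,a)=F(\alpha,\beta,t)$ satisfies \eqref{eq:bumpcond} with $j=N-1$. Up to a shift of the numbering, $(\tau f\tau,a\tau)$ is $F(\alpha,\beta,t+1)$. The two orbits of $(\tau f,a\tau)$ are $F(\alpha,\gamma,t+1)$ and $F(\gamma,\beta,t+1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Replacing $t$ by $t+1$ moves all unmarked beats to the right by $1/p$. This changes neither the order of the beats nor the set of active indices, unless
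\[
H_i=b-\frac1{2p}
\]
for some active $i$ and some integer $b$. This equation says that $\lev(i,b)=t+1$, so there is at most one such pair. It satisfies $b_0<b\leq b_1$. A point $\gamma$ as in (ii) is precisely such a pair with $b<b_1$.

Suppose that $b=b_1$. Then $H_{i+1}>b_1$, so $i=k$, and the arc $H_k\to b_1$ joins two consecutive beats. The card at $H_k$ is therefore $C(1,1)=\bx$. At time $t+1$ this beat has disappeared, the arc that ended at it ends at the next marked beat, and the weight of that beat has grown by one. The other heights are unchanged, and $\bx\,C(a,m)=C(a+1,m)$. This proves (i).

Now suppose that $b<b_1$, and let $\gamma=(i,b)$. The beats $y=H_i$ and $b$ are consecutive, and $y$ has weight $1$. An arc between unmarked beats has length $n/p$. By \eqref{eq:ends}, an arc leaving a marked beat has length $H_{i_0+1}-b_0>n/p$. We also have $H_{k+1}>b_1$, either by \eqref{eq:ends} or because $k+1$ is not active. So an arc entering a marked beat has length $b_1-H_k<n/p$. Therefore
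\[
f(y)\leq y+\frac np<b+\frac np<f(b),\qquad
f^{-1}(y)\leq y-\frac np<b-\frac np<f^{-1}(b).
\]
Moreover $f(y)$ is $H_{i+1}$ or $b_1$, so $f(y)\neq b$. This verifies \eqref{eq:bumpcond}.

The pattern $(\tau f\tau,a\tau)$ is obtained by moving the beat $y$, with its arcs and its weight, past $b$. This is what happens at time $t+1$.

In $(\tau f,a\tau)$, the arcs that ended in $y+\Z$ now end at the next integer, and conversely. The integers now have weight $1$, and $y$ has weight $i_1-k$. The two orbits are represented by
\[
b_0\to H_{i_0+1}\to\cdots\to H_{i-1}\to b,\qquad
b-\frac1{2p}\to H_{i+1}\to\cdots\to H_k\to b_1-\frac1{2p}.
\]
In the second orbit, move the beats in $y+\Z$ to the next integer. In both orbits, move the beats in $H_l+\Z$ with $l\neq i$ to the right by $1/p$. Neither operation changes the order of the beats within an orbit. We obtain $F(\alpha,\gamma,t+1)$, with active indices $i_0+1,\ldots,i-1$, and $F(\gamma,\beta,t+1)$, with active indices $i+1,\ldots,k$.
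\end{proof}

\subsection{Proof of Theorem \ref{th:sweep}}

We construct bijections
\begin{equation}\label{eq:Phi}
\cX(\alpha,\beta,t)\longrightarrow\cL_\cX(\alpha,\beta,t)
\end{equation}
for all triples as above, by descending induction on $t$. The theorem is the case $\alpha=(0,0)$, $\beta=(p,n)$, $t=0$.

If $t\geq pn$, no index is active, so the word is the single card $C(i_1-i_0,b_1-b_0)$. No point has level greater than $t$, so the only chain is $\alpha\prec\beta$. We take \eqref{eq:Phi} to be the identity.

Let $t<pn$. In case (i) of Lemma \ref{lem:step}, neither side of \eqref{eq:Phi} changes when $t$ is replaced by $t+1$. In case (ii), Theorems \ref{th:bump} and \ref{th:split} give a bijection
\begin{equation}\label{eq:rec}
\cP(\alpha,\beta,t)\longrightarrow\cP(\alpha,\beta,t+1)\ \sqcup\ \big(\mathcal I\times\cP(\alpha,\gamma,t+1)\times\cP(\gamma,\beta,t+1)\big).
\end{equation}
The second term is absent if $W$ has type $B$ or $D$ and both $\gamma-\alpha$ and $\beta-\gamma$ have odd first coordinate. If either orbit may serve as $O'$, we choose the one from $\gamma$ to $\beta$. The groups supplied by Theorem \ref{th:split} are $W(\gamma-\alpha)$ and $W(\beta-\gamma)$, as required.

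The set $\cL_\cP(\alpha,\beta,t)$ has the same decomposition. The chains that avoid $\gamma$ give $\cL_\cP(\alpha,\beta,t+1)$. A chain through $\gamma$ is a pair of chains. In types $B$ and $D$, their concatenation has at most one odd $a_j$ exactly when the two total widths are not both odd. The ordered set partition is determined by the set $I\in\mathcal I$ assigned to the part corresponding to $O'$, and by the two relabeled partitions.

We now apply the induction hypothesis to the three sets of walks on the right of \eqref{eq:rec}. For $\cM$ the argument is the same, without the factor $\mathcal I$ and the set partitions. \qed

\medskip

In algorithmic terms, we visit the lattice points above the diagonal by increasing level, and maintain a chain of chosen points with one walk for each step. A point is ignored unless it lies strictly between two consecutive points of the chain. If it does, we bump the corresponding walk. When a letter of the square in \eqref{eq:square} is skipped, we add the point to the chain and split the walk.

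\section{Proofs of Theorems \ref{ThmA} and \ref{ThmB}}\label{sec:proofs}

It remains to describe the tight walks on one card, and to assemble them into a vector.

\subsection{Walks on a single card}

For $v$ in one of our groups and a vector $\lambda$ indexed by positions, the vector $v\lambda$ has the entry $\operatorname{sgn}(v(i))\lambda_i$ in coordinate $|v(i)|$. If $\lambda$ is dominant, then $v\mapsto v\lambda$ is a bijection from
\begin{equation}\label{eq:coset}
\{v\colon vs>v\text{ for every simple reflection $s$ that fixes }\lambda\}
\end{equation}
to the orbit of $\lambda$.

\begin{Lemma}\label{lem:card}
In type $A$, the sets $\cP(C(a,m))$ and $\cM(C(a,m))$ have one element. In types $B$ and $D$, there is an explicit bijection from $\cP(C(a,m))$ to the following set $Y(a,m)$, where $\kappa=(a-1)/2$.
\begin{enumerate}[\rm(i)]
\item In type $B$ with $a$ even, $Y(a,m)=\{\pm1\}^m$.
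\item In type $B$ with $a$ odd, $Y(a,m)$ is the set of $y\in\Z^m$ with $|y_1|=\cdots=|y_m|\leq\kappa$.
\item In type $D$ with $a$ odd, $Y(a,m)$ is the set of $y\in\Z^{m+1}$ such that $\max_i|y_i|$ is at most $\kappa$ and is attained at least $m$ times.
\end{enumerate}
In each case, $\cM(C(a,m))$ corresponds to the dominant vectors.
\end{Lemma}

\begin{proof}
Each of $s_1,\ldots,s_{m-1}$ occurs once in the card. A product in which a simple reflection occurs exactly once is not $e$. So a closed walk with base $v$ skips all these letters, and $v(1)<\cdots<v(m)$. In type $A$ this forces $v=e$. In case (i), a tight walk has no further skip, and we send it to $v\,(1,\ldots,1)$.

In case (ii), exactly one copy of $s_0$ is skipped, say the $j$-th. This is allowed when $j$ is odd and $vs_0>v$, or when $j$ is even and $vs_0<v$. Put $k=\lfloor j/2\rfloor$. The walk is determined by $v$ and $k\in\{0,\ldots,\kappa\}$, and the only new condition is that $vs_0>v$ if $k=0$. Thus, for fixed $k$, the base runs through the set \eqref{eq:coset} for $\lambda=(k,\ldots,k)$. Send the walk to $v\lambda$.

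In case (iii), exactly one copy of each of the commuting letters $s_0$ and $s_0'$ is skipped. Taking one of them does not affect whether the other is an ascent. As in (ii), we obtain $k,k'\in\{0,\ldots,\kappa\}$, subject to $vs_0>v$ if $k=0$, and $vs_0'>v$ if $k'=0$. Put
\[
\lambda=(k'-k,\,M,\ldots,M),\qquad M=\max(k,k').
\]
The map $(k,k')\mapsto\lambda$ is a bijection onto the dominant vectors of $Y(a,m)$. The reflection $s_0$ fixes $\lambda$ if and only if $k=0$, and $s_0'$ fixes $\lambda$ if and only if $k'=0$. So the base again runs through \eqref{eq:coset}, and we send the walk to $v\lambda$.
\end{proof}

\subsection{Assembling the vector}

By Theorem \ref{th:sweep}, it suffices to identify $\cL_\cX((0,0),(p,n),0)$ with $\Park_p(W)$ for $\cX=\cP$, and with $\Park_p^+(W)$ for $\cX=\cM$.

\begin{proof}[Proof of Theorems \ref{ThmA} and \ref{ThmB}]
In type $A$, the walks $\omega_j$ carry no information. Set
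\[
y_i=a_1+\cdots+a_{j-1}\qquad\text{for } i\in I_j.
\]
The inequalities that define $\Park_p(S_n)$ say that the smallest entry is $0$ and that the points $\gamma_1,\ldots,\gamma_{s-1}$ have positive level. So this is a bijection onto $\Park_p(S_n)$. For $\cX=\cM$, take $I_1,\ldots,I_s$ to be consecutive intervals. This gives all weakly increasing parking functions.

Now let the type be $B$ or $D$. As $p$ is odd, exactly one $a_j$ is odd. Consider any sequence of pairs of positive integers with sum $(p,n)$. Its partial sums $\gamma_0,\ldots,\gamma_{s-1}$ have distinct levels. Hence exactly one of its cyclic rotations has all intermediate levels positive, namely the one that starts at the lowest level. We may therefore rotate the data $(a_j,m_j,\omega_j,I_j)$, and replace the condition on levels by the condition that $a_1$ is odd.

Let $y^{(j)}\in Y(a_j,m_j)$ correspond to $\omega_j$ under Lemma \ref{lem:card}. Put
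\[
z_1=\max_i|y^{(1)}_i|,\qquad z_j=z_{j-1}+a_j/2\quad(2\leq j\leq s).
\]
Define $y$ by placing $y^{(1)}$ in the coordinates $I_1$, and $z_jy^{(j)}$ in the coordinates $I_j$ for $j\geq2$. Since $a_1=p-2(z_s-z_1)$, we have
\begin{equation}\label{eq:bound}
z_1\leq\frac{a_1-1}2\iff z_s\leq\frac{p-1}2.
\end{equation}
So $y\in\Park_p(W)$.

Conversely, let $y\in\Park_p(W)$. Consider the $n$ largest absolute values of its entries; in type $B$ these are all of them. Let $z_1<\cdots<z_s$ be the distinct values among them, with multiplicities $m_1,\ldots,m_s$. We recover
\[
I_1=\{i\colon|y_i|\leq z_1\},\qquad I_j=\{i\colon|y_i|=z_j\},\qquad a_j=2(z_j-z_{j-1})\qquad(j\geq2),
\]
and then $a_1$ and the vectors $y^{(j)}$. By \eqref{eq:bound}, $a_1$ is positive and $y^{(1)}\in Y(a_1,m_1)$. This is the inverse map.

For $\cX=\cM$, we rotate in the same way, and then take $I_1,\ldots,I_s$ to be consecutive intervals. A vector $y$ is dominant exactly when its sets $I_j$ are consecutive intervals and all $y^{(j)}$ are dominant. So we obtain a bijection onto $\Park_p^+(W)$.

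Finally we bound the running time. All words have length at most $p(n+1)$, and there is at most one bump for each lattice point. In a bump, the extra letter passes at most $np$ cards. So a bump consists of polynomially many moves from Proposition \ref{prop:moves}, each of which takes polynomial time. The same holds for a splitting. For the inverse, the chain determines which term of \eqref{eq:rec} occurs at every step, and hence all the intermediate words. The moves can then be undone one by one.
\end{proof}

\begin{Eg}\label{eg:32}
Let $W=S_3$ and $p=2$. The only interior point of positive level is $\gamma=(1,2)$. The bump at $\gamma$ consists of a braid move and a rotation:
\[
s_1s_2s_1s_2\equiv s_1s_1s_2s_1\sim s_1(s_1s_1)s_2.
\]
The four tight walks are transformed as follows.
\[
\begin{array}{ccccc}
(123;\,s_1,e,s_1,e)&\to&(123;\,s_1,s_1,e,e)&\to&(123;\,e,s_1,s_1,e),\\
(213;\,s_1,e,s_1,e)&\to&(213;\,s_1,e,e,s_1)&\to&(123;\,s_1,s_1,e,e),\\
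(123;\,e,s_2,e,s_2)&\to&(123;\,e,s_1,e,s_1)&\to&(213;\,s_1,e,s_1,e),\\
(132;\,e,s_2,e,s_2)&\to&(132;\,e,s_1,e,s_1)&\to&(312;\,s_1,e,s_1,e).
\end{array}
\]
The first walk takes both letters of the square, so $\gamma$ is not chosen and $y=(0,0,0)$. The other three walks split. The orbit from $\gamma$ to $(2,3)$ occupies the first position, so $I_2$ is $\{1\}$, $\{2\}$ and $\{3\}$, respectively. This gives \eqref{eq:example}.
\end{Eg}

\begin{Eg}
Let $n=2$ and $p=3$. There are two chains. One has the single step $(3,2)$, and the other has the steps $(1,1)$ and $(2,1)$. In type $B_2$ they account for $5+4=3^2$ parking objects, and for $2+1$ maximal Deograms. In type $D_3$ they account for $21+6=3^3$ parking objects, and for $4+1$ maximal Deograms.
\end{Eg}

\section{Twisted Deograms and positroid Catalan numbers}\label{sec:positroid}

In this section $W=S_n$. The weights play no role, and we drop them from the notation.

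Let $F$ be a pattern of period $N$ with queues of length $n$, and suppose that $F(j)\leq j+N$ for all $j$. Extend the columns $y_1,\ldots,y_N$ of an $n\times N$ matrix periodically. The open positroid variety $\Pi^\circ_F$ \cite{KLS} consists of the row spans of the matrices of rank $n$ that satisfy
\[
F(j)=\min\{l\geq j\colon y_j\in\operatorname{span}(y_{j+1},\ldots,y_l)\}\qquad\text{for all }j.
\]
If $F$ has a single orbit, its \emph{positroid Catalan number} $C_F$ is the value at $q=1$ of the polynomial $|\Pi_F^\circ(\mathbb F_q)|/(q-1)^{N-1}$, see \cite{GL2}.

Let $\tr\colon\mathcal H\to\Z[z]$ take the coefficient of $T_e$. This is a trace, and $\tr(T_uT_{u'})$ equals $1$ if $uu'=e$ and $0$ otherwise. The following lemma is a form of the known description of positroid varieties by braids \cite{CGGS,STWZ}. We include the argument in our conventions.

\begin{Lemma}\label{lem:flags}
If $F$ has a single orbit, then $C_F$ is the value of $z^{1-n}\tr(T_{\bw(F)})$ at $z=0$.
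\end{Lemma}

\begin{proof}
Write $m_j=m_j(F)$. Consider $N$-periodic sequences of complete flags $E^j_\bullet$ in $\mathbb F_q^n$ such that
\begin{equation}\label{eq:flags}
E^j_{k+1}=E^j_1\oplus E^{j+1}_k\quad(k<m_j),\qquad E^j_k=E^{j+1}_k\quad(k\geq m_j).
\end{equation}
These conditions say that consecutive flags are joined by a gallery of type $s_1\cdots s_{m_j-1}$, which is then unique. So such sequences are the closed galleries of type $\bw(F)$.

Let $k(j,l)$ be the number of arcs in the queue before $j$ that end at or before $l$. If $j\leq l<F(j)$, then $k(j+1,l)<m_j$ and $k(j,l)=k(j+1,l)+1$. If $l\geq F(j)$, then $k(j,l)=k(j+1,l)\geq m_j$.

For a matrix representing a point of $\Pi_F^\circ$, induction on $l-j$ shows that $\operatorname{span}(y_j,\ldots,y_l)$ has dimension $k(j,l)$. These spans form flags that satisfy \eqref{eq:flags}. Conversely, given such flags, choose vectors $y_j$ that span $E_1^j$. The same induction shows that $\operatorname{span}(y_j,\ldots,y_l)=E^j_{k(j,l)}$, and that the matrix represents a point of $\Pi^\circ_F$.

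The number of closed galleries at a fixed flag is $\tr(T_{\bw(F)})$ at $z=q^{1/2}-q^{-1/2}$, times a power of $q^{1/2}$. There are $(q-1)^N$ choices of vectors, and the stabilizer of a flag in $GL_n(\mathbb F_q)$ has order $(q-1)^nq^{\binom n2}$. Hence, up to a power of $q^{1/2}$,
\[
|\Pi_F^\circ(\mathbb F_q)|=(q-1)^{N-n}\tr(T_{\bw(F)}).
\]
Divide by $(q-1)^{N-1}$ and let $q\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
The permutation $\tilde v$ can reverse the order of two integers only if they lie in the same block $\{1,\ldots,n\}+kN$. Two integers that differ by $n$ never do. Hence $\tilde v(i+p)<\tilde v(i)+N$ for all $i$, and
\begin{equation}\label{eq:bounded}
f_v\text{ is bounded}\iff v(i)<v(i+p)\ \text{ for }1\leq i\leq n-p.
\end{equation}

(i) Consider a walk of type $\bc$ from $u$ to $u'$. When the letter $s_i$ is reached, position $i+1$ still holds $u(i+1)$. If the letter is taken, then $u'(i)=u(i+1)$. If it is skipped, then $u'(i)<u(i+1)$. After $p$ rounds, a closed walk with base $v$ therefore gives $v(i)\leq v(i+p)$ for $i\leq n-p$. By \eqref{eq:bounded}, $f_v$ is bounded.

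(ii) Let $p>n$. Then $f_v$ is bounded by \eqref{eq:bounded}. Define $F_v(j)=f_v^{-1}(j)+N$, so that $F_v(\tilde v(i))=\tilde v(i+n)$. Duality of positroids inverts the associated permutation, so taking orthogonal complements identifies $\Pi^\circ_{f_v}$ with $\Pi^\circ_{F_v}$. Thus $C_{f_v}=C_{F_v}$.

Write $\bw(F_v)=\ba_v\bb_v$, where $\ba_v$ consists of the first $n$ cards. Then $\ba_e=\bc^n$ and $\bb_e=\bc^p$. We claim that
\begin{equation}\label{eq:ab}
\bb_v\equiv\bb_{s_jv}\,s_j,\qquad\ba_v\equiv s_j\,\ba_{s_jv}\qquad\text{whenever }s_jv>v.
\end{equation}
Indeed, let $\tau$ be as in Theorem \ref{th:bump}, and put $g=\tau F_v$. Then $F_{s_jv}=g\tau$. Since $p>n$,
\[
F_v^{-1}(l)=v^{-1}(l)-n,\qquad g(l)=F_v(l)=v^{-1}(l)+n\qquad(1\leq l\leq n).
\]
As $v^{-1}(j)<v^{-1}(j+1)$, part (i) of Lemma \ref{lem:heights} applies to $F_v$, and part (ii) applies to $g$. Part (i) changes one card of $\bb_v$, and part (ii) changes two cards of $\ba_v$.

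The queue of $g$ before $1$ consists of the arcs ending at $1,\ldots,n$. So, by Lemma \ref{lem:slide}, the extra letter in $\bb_v$ slides to the end of that word and arrives as $s_j$. This is the first relation in \eqref{eq:ab}. By \eqref{eq:twocards}, the cards of $\ba_v$ at $j$ and $j+1$ are equivalent to $s_1$ followed by the corresponding cards of $\ba_{s_jv}$. By Lemma \ref{lem:slide}, this $s_1$ slides back to the front and becomes $s_j$. This is the second relation.

Recall that $T_{\bc^n}=T_{w_0}^2$, and that this element is central. Iterating \eqref{eq:ab} gives
\[
T_{\bw(F_v)}=T_{v^{-1}}^{-1}\,T_{w_0}^2\,T_{\bc^p}\,T_v^{-1}.
\]
We have $T_{w_0}T_{v^{-1}}^{-1}=T_{w_0v}$ and $T_v^{-1}T_{w_0}=T_{v^{-1}w_0}$. Conjugating by $T_{w_0}$, we find
\[
\tr(T_{\bw(F_v)})=\tr\big(T_{w_0v}\,T_{\bc^p}\,T_{v^{-1}w_0}\big).
\]
The right side is the coefficient of $[v]$ in $[v]\,T_{\bc^p}$. It counts closed walks of type $\bc^p$ with base $v$ by their number of skips. Its coefficient of $z^{n-1}$ is $|\cM^{(v)}(\bc^p)|$, and the lower coefficients vanish. Lemma \ref{lem:flags} now gives $|\cM^{(v)}(\bc^p)|=C_{F_v}=C_{f_v}$.
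\end{proof}

\end{document}
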